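\documentclass{article}

\usepackage{latexsym}
\usepackage{amsmath}
\usepackage{amssymb}

\newcommand{\NN}{\mathbb{N}}
\newcommand{\EHAomega}{{\sf E\textup{-}HA}^{\omega}}
\newcommand{\BR}{{\sf BR}}
\newcommand{\hBR}{{\sf hBR}}
\newcommand{\EPQ}{{\sf EPQ}}
\newcommand{\TEPS}{T\textup{-}{\sf EPS}}
\newcommand{\DNS}{{\sf DNS}}
\newcommand{\systemT}{{\sf T}}
\newcommand{\forallSt}{\forall^{\sf st}}
\newcommand{\existsSt}{\exists^{\sf st}}
\newcommand{\emptyseq}{\langle \, \rangle}
\newcommand{\power}[1]{{\mathcal P}_{\rm f}(#1)}

\newtheorem{definition}{Definition}[section]
\newtheorem{theorem}[definition]{Theorem}
\newtheorem{lemma}[definition]{Lemma}
\newtheorem{corollary}[definition]{Corollary}

\begin{document}

\title{A Short Verification of the Herbrand Interpretation \\ of the Double Negation Shift}
\author{Claude}
\date{Autonomous unpublished manuscript}

\maketitle

\begin{abstract}
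Escard\'o and Oliva proved that Spector's bar recursion witnesses the Herbrand functional interpretation of the double negation shift. We give a proof that consists of one bar recursive definition and one induction on the natural numbers. The definition is a literal instance of Spector's scheme, and returns a finite tree of candidates with its inner nodes included. The verification is intuitionistic and needs neither monads nor bar induction. The same induction also validates the original witnesses, under a non-emptiness proviso which we show cannot be dropped.
\end{abstract}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Introduction}
%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%

To carry G\"odel's functional interpretation \cite{Goedel} from arithmetic to analysis, it is enough to interpret one logical principle, the double negation shift. Spector \cite{Spector} did so by adding \emph{bar recursion} to system $\systemT$. The same task arises for each variant of G\"odel's interpretation. Engr\'acia and Ferreira \cite{EF} carried it out for the bounded functional interpretation, and Blot \cite{Blot} for the Diller--Nahm interpretation.

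The \emph{Herbrand functional interpretation} of van den Berg, Briseid and Safarik \cite{BBS} was designed for nonstandard arithmetic. It asks for a finite set of candidates where G\"odel's asks for a single witness. In this setting the double negation shift reads
\[
\DNS \quad \colon \quad \forallSt n^\NN \neg\neg A(n) \to \neg\neg \forallSt n^\NN A(n).
\]
Escard\'o and Oliva \cite[Theorems 3.4 and 5.2]{EO} showed that its interpretation has a witness definable from Spector's bar recursion, a result later used to determine the strength of countable saturation \cite{BBS2}. Their proof develops selection functions over a strong monad and reduces the iterated product of these to Spector's recursion by two bar inductions. Four lemmas on the finite power set case then prepare a verification in classical logic.

In this paper we prove the theorem directly. From \cite{EO} we take the idea of branching over all the candidates at each stage while pooling the challenges raised further down, together with the choice of parameters for the recursion. We change two things. The recursion records every sequence it visits along the selected branches, complete or not. The verification maintains an invariant about \emph{all} the candidates that are still available, so that a single pass down the tree suffices.

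The whole proof is Definition \ref{def-tree}, Lemma \ref{lem-main} and the substitution made in Theorem \ref{thm-main}. Section \ref{sec-products} is not needed for it. There we recover the two theorems of \cite{EO} in their original form.

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\subsection{Arithmetic in finite types, and bar recursion}
%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%

Our base theory is $\EHAomega$, with types $X^*$ of finite sequences and $\power{X}$ of finite sets. As in \cite{BBS}, finite sets are represented by lists and may be empty. We put $\max \emptyset = 0$. A sequence $s \colon X^*$ has length $|s|$ and entries $s_0, \ldots, s_{|s|-1}$. We write $*$ for concatenation, and $s^+ \colon \NN \to X$ for $s$ continued by a default value ${\bf 0}$.

\begin{definition}[Spector's bar recursion \cite{Spector}]
Given $\omega \colon (\NN \to X) \to \NN$, call $s \colon X^*$ \emph{final} if $\omega(s^+) < |s|$. The scheme $\BR$ provides, uniformly in $\omega$, $G \colon X^* \to Y$ and $\Phi \colon X^* \to (X \to Y) \to Y$, a function $F \colon X^* \to Y$ with
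\begin{equation} \label{eq-br}
F(s) =
\begin{cases}
G(s) & \text{if $s$ is final} \\
\Phi_s(\lambda x . F(s * x)) & \text{otherwise.}
\end{cases}
\end{equation}
\end{definition}

Sections \ref{sec-tree} and \ref{sec-dns} take place in $\EHAomega + \BR$. Note that being final is decidable.

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Finite Trees of Candidates} \label{sec-tree}
%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%

Fix $\omega$ as above, a function $q \colon X^* \to \power{R}$, and a sequence of functionals $\varepsilon_n \colon (X \to \power{R}) \to \power{X}$. To any $B \colon X^* \to \power{X^*}$ we attach the functions
\begin{equation} \label{eq-p}
p_s(x) = \bigcup \{ q(u) \;\colon\; u \in B(s * x) \}.
\end{equation}
Think of $B(s)$ as the candidates available from $s$, and of $q(u)$ as the challenges that a candidate $u$ must meet. Then $p_s(x)$ collects the challenges that may still arise once $s$ has been extended by $x$.

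\begin{definition}[Tree of candidates] \label{def-tree} Let
\[
B(s) =
\begin{cases}
\{ s \} & \text{if $s$ is final} \\
\{ s \} \cup \bigcup \{ B(s * a) \;\colon\; a \in \varepsilon_{|s|}(p_s) \} & \text{otherwise}
\end{cases}
\]
and let $D = B(\emptyseq)$.
\end{definition}

This is the instance of (\ref{eq-br}) with $Y = \power{X^*}$, $G(s) = \{s\}$ and
\[
\Phi_s(f) = \{ s \} \cup \bigcup \big\{ f(a) \;\colon\; a \in \varepsilon_{|s|}\big(\lambda x . \textstyle\bigcup \{ q(u) \colon u \in f(x) \}\big) \big\}.
\]
In particular $D$ is finite simply because of its type. Since $s \in B(s)$ for every $s$, the following can be read off the definition:
\begin{itemize}
	\item[$(i)$] if $s$ is final then $s \in B(s)$;
	\item[$(ii)$] if $s$ is not final and $a \in \varepsilon_{|s|}(p_s)$ then $B(s * a) \subseteq B(s)$;
	\item[$(iii)$] if $B(s) \subseteq B(\emptyseq)$ then $s \in D$.
\end{itemize}

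\begin{lemma} \label{lem-main} Let $B$ and the finite set $D$ satisfy $(i)$--$(iii)$, and let $A(n,a,b)$ be any formula. If
\begin{equation} \label{eq-hyp}
\forall s \in D \; \exists a \in \varepsilon_{|s|}(p_s) \; \forall b \in p_s(a) \; A(|s|, a, b)
\end{equation}
then
\begin{equation} \label{eq-concl}
\exists s \in B(\emptyseq) \, \big( s \text{ is final} \;\wedge\; \forall i < |s| \; \forall b \in q(s) \; A(i, s_i, b) \big).
\end{equation}
The same holds with $\neg\neg\exists$ for $\exists$ in both formulas.
\end{lemma}
{\bf Proof}. Call $s$ \emph{good} if
\[
B(s) \subseteq B(\emptyseq) \quad \text{and} \quad \forall u \in B(s) \; \forall i < |s| \; \forall b \in q(u) \; A(i, s_i, b).
\]
The empty sequence is good, and good sequences lie in $D$ by $(iii)$.

If $s$ is good and not final, and $a$ is given by (\ref{eq-hyp}), then $s * a$ is good. Indeed, $B(s * a) \subseteq B(s)$ by $(ii)$, which gives the inclusion and the cases $i < |s|$. The case $i = |s|$ follows from the choice of $a$, as $q(u) \subseteq p_s(a)$ for all $u \in B(s * a)$.

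Hence, by induction on $k$, some good $s$ is final or has length $k$. When $k$ exceeds the lengths of all members of $D$, this $s$ must be final. Then $s \in B(s) \subseteq B(\emptyseq)$ by $(i)$, and taking $u = s$ gives (\ref{eq-concl}).

For the second version, put $\neg\neg$ in front of the induction formula. Each step uses one instance of (\ref{eq-hyp}), and $\neg\neg C$ together with $C \to \neg\neg C'$ implies $\neg\neg C'$.
$\hfill \Box$

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Application: Witnessing $\DNS$} \label{sec-dns}
%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%

Write $X \Rightarrow Y$ for $\power{X \to Y}$. When $Y$ is a type of finite sets and $f \colon X \Rightarrow Y$, let $f[x] = \bigcup \{ g(x) \colon g \in f \}$, and abbreviate $f[x][y]$ to $f[x,y]$. A function $g$ that stands where a set of functions is expected denotes $\{ g \}$, so that $g[x] = g(x)$.

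\begin{definition}[Herbrand functional interpretation \cite{BBS}] Each formula $A$ is assigned a formula $A^H \equiv \existsSt a \, \forallSt b \, A_H(a,b)$, where $a$ ranges over finite sets and $A_H$ does not mention standardness.\footnote{Like \cite{EO}, we display tuples of variables as single variables. To cover tuples, read a tuple of finite sets as its cartesian product, and return a finite set of tuples as the tuple of its projections. This can only enlarge the sets we return, namely $\alpha$, $P$ and the values of the $p_s$. Enlarging these weakens the conclusion of (\ref{eq-goal}) or strengthens its premise, so it does no harm.} We need the clauses
\[
\begin{array}{lcl}
\bot^H & \equiv & \bot \\[2mm]
(A \to C)^H & \equiv & \existsSt f, g \, \forallSt a, d \, \big( \forall b \in g[a,d] \, A_H(a,b) \to C_H(f[a], d) \big) \\[2mm]
(\forallSt n \, A(n))^H & \equiv & \existsSt \beta \, \forallSt n, b \, A_H(n, \beta[n], b)
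\end{array}
\]
where $C^H \equiv \existsSt c \, \forallSt d \, C_H(c,d)$.
\end{definition}

Suppose that $A(n)^H \equiv \existsSt a^X \forallSt b^R A_H(n,a,b)$. Taking $C \equiv \bot$, we see that a negation $\neg A(n)$ is interpreted by $\existsSt p \, \forallSt a \, \neg \forall b \in p[a] \, A_H(n,a,b)$. We apply this twice on each side of $\DNS$ and use the intuitionistic equivalence of $\neg\forall\neg$ with $\neg\neg\exists$. The two sides become
\[
\begin{array}{l}
\existsSt \delta \, \forallSt n, p \; \neg\neg \exists a \in \delta[n,p] \; \forall b \in p[a] \; A_H(n,a,b), \\[2mm]
\existsSt \gamma \, \forallSt \varphi, q \; \neg\neg \exists \beta \in \gamma[\varphi, q] \; \forall n \in \varphi[\beta] \; \forall b \in q[\beta] \; A_H(n, \beta[n], b),
\end{array}
\]
with types
\[
\begin{array}{lcl}
p \colon X \Rightarrow \power{R} & \quad & \delta \colon \NN \Rightarrow ((X \Rightarrow \power{R}) \Rightarrow \power{X}) \\[2mm]
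\beta \colon \NN \Rightarrow X & & \varphi \colon (\NN \Rightarrow X) \Rightarrow \power{\NN} \\[2mm]
& & q \colon (\NN \Rightarrow X) \Rightarrow \power{R}.
\end{array}
\]
So we have to compute, from $\delta$, $\varphi$ and $q$, finite sets $\alpha$, $N$ and $P$ such that
\begin{equation} \label{eq-goal}
\begin{array}{l}
\forall n \in N \; \forall p \in P \; \neg\neg\exists a \in \delta[n,p] \; \forall b \in p[a] \; A_H(n,a,b) \\[2mm]
\qquad \to \; \neg\neg\exists \beta \in \alpha \; \forall n \in \varphi[\beta] \; \forall b \in q[\beta] \; A_H(n, \beta[n], b).
\end{array}
\end{equation}
The closed witnesses for $\DNS$ are then $\{ \lambda \delta . \{ \lambda \varphi . \{ \lambda q . \alpha \} \} \}$ and the corresponding terms for $N$ and $P$. In \cite{EO}, where the logic is classical, (\ref{eq-goal}) appears without the two double negations. We prove both forms. Following \cite{EO}, put
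\begin{equation} \label{eq-data}
\varepsilon_n(p) = \delta[n,p], \qquad \hat{q}(s) = q[s^+], \qquad \omega(\beta) = \max \varphi[\beta],
\end{equation}
for functions $p \colon X \to \power{R}$ and $\beta \colon \NN \to X$.

\begin{theorem} \label{thm-main} Let $D$ and $p_s$ be given by Definition \ref{def-tree} for $\varepsilon$, $\hat{q}$ and $\omega$, and let
\[
\alpha = \{ s^+ \colon s \in D \}, \qquad N = \{ |s| \colon s \in D \}, \qquad P = \{ p_s \colon s \in D \}.
\]
For every formula $A$, the theory $\EHAomega + \BR$ proves (\ref{eq-goal}), both with and without the double negations. Hence the Herbrand functional interpretation of $\DNS$ is witnessed by closed terms of $\systemT + \BR$.
\end{theorem}
{\bf Proof}. For $s \in D$, take $n = |s|$ and $p = p_s$ in the premise of (\ref{eq-goal}). This gives (\ref{eq-hyp}) for the formula $A_H$. Lemma \ref{lem-main} yields a final $s \in B(\emptyseq)$ with
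\[
\forall i < |s| \; \forall b \in \hat{q}(s) \; A_H(i, s_i, b).
\]
Let $\beta = s^+ \in \alpha$, so that $q[\beta] = \hat{q}(s)$. Every $n \in \varphi[\beta]$ satisfies $n \leq \omega(s^+) < |s|$, and hence $\beta[n] = s_n$. Thus $\beta$ is as required. With the double negations, use the second version of the lemma and the monotonicity of $\neg\neg$.
$\hfill \Box$

\medskip

It may help to say where the lemmas of \cite{EO} have gone. Our recursion returns whole sequences and keeps $q$ fixed, so it needs no reduction to Spector's scheme (their Sections 2 and 3). Each visited sequence is itself a candidate, so we never have to show that it extends to a complete one (their Lemmas 4.4 and 4.5). Goodness covers all of $B(s)$ in advance, so we never go back along the finished path to compare its challenges with earlier ones (their Lemmas 4.3 and 4.6).

Blot's generalised bar recursion \cite{Blot} also collects sets of approximating sequences, and after \cite{EO} it is the closest construction known to us. It serves a different interpretation, and we have not compared the two verifications in detail. We claim no novelty for set-valued bar recursion as such.

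%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Iterated Products and the Original Witnesses} \label{sec-products}
%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%

The witnesses of \cite{EO} differ from ours, and are defined by a monadic recursion. We now show that this recursion is also an instance of (\ref{eq-br}), and that Lemma \ref{lem-main} applies to it. For $q$ defined on $X^*$, write $q_s$ for $\lambda r . q(s * r)$.

Let $T$ be a strong monad and $R$ a $T$-algebra. All we use of this structure is that it supplies terms
\[
\begin{array}{l}
\eta \colon X^* \to T X^*, \qquad \otimes \colon T X \times (X \to T X^*) \to T X^*, \\[2mm]
(\cdot)^* \colon (X^* \to R) \to (T X^* \to R).
\end{array}
\]
Given $\omega$ and $\varepsilon_s \colon (X \to R) \to T X$, the product $\TEPS$ of \cite{EO} is specified by
\begin{equation} \label{eq-teps}
\TEPS_s(q) =
\begin{cases}
\eta(\emptyseq) & \text{if $s$ is final} \\
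\varepsilon_s(\lambda x . (q_x)^*(f x)) \otimes f & \text{otherwise}
\end{cases}
\end{equation}
where $f(x) = \TEPS_{s * x}(q_x)$. The product of quantifiers $\EPQ_s(\phi)(g)$ equals $g(\emptyseq)$ if $s$ is final, and $\phi_s(\lambda x . \EPQ_{s * x}(\phi)(g_x))$ otherwise.

\begin{theorem}[{\cite[Theorem 3.4]{EO}}] $\TEPS$ is definable from $\BR$, and from $\EPQ$.
\end{theorem}
{\bf Proof}. Equation (\ref{eq-teps}) is (\ref{eq-br}) with $Y = (X^* \to R) \to T X^*$, $G(s) = \lambda q . \eta(\emptyseq)$ and
\[
\Phi_s(h) = \lambda q . \, \varepsilon_s\big(\lambda x . (q_x)^*(h(x)(q_x))\big) \otimes \lambda x . h(x)(q_x).
\]
As $G$ is constant we have $G_x = G$, so $\lambda s . \EPQ_s(\Phi)(G)$ satisfies the same equation.
$\hfill \Box$

\medskip

For the rest of this section we allow bar induction, as \cite{EO} does. That is, a universal formula holds of every sequence if it holds of the final ones, and holds of a non-final $s$ whenever it holds of all $s * x$. It implies that (\ref{eq-br}) has only one solution. This lets one lower the type $Y$ above to $T X^*$, because for fixed $q$ the function $\lambda s . \TEPS_s(q_s)$ solves (\ref{eq-br}) with $G(s) = \eta(\emptyseq)$ and $\Phi_s(f) = \varepsilon_s(\lambda x . (q_{s * x})^*(f x)) \otimes f$.

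The \emph{Herbrand bar recursion} $\hBR$ is $\TEPS$ for the finite power set monad, with outcomes in $\power{R}$. Here $\eta(r) = \{ r \}$, $S \otimes f = \{ a * r \colon a \in S, \, r \in f(a) \}$ and $q^*(S) = \bigcup \{ q(r) \colon r \in S \}$. Take the parameters (\ref{eq-data}), with $\varepsilon_s = \varepsilon_{|s|}$, and put
\[
B'(s) = \{ s * r \;\colon\; r \in \hBR_s(\hat{q}_s) \}.
\]
Let $p'_s$ be attached to $B'$ and $\hat{q}$ by (\ref{eq-p}), let $t = B'(\emptyseq)$, and let $D'$ be the set of prefixes of members of $t$. The witnesses of \cite{EO} are
\[
\begin{array}{lcl}
\alpha' & = & \{ s^+ \colon s \in t \} \\[2mm]
N' & = & \{ 0, \ldots, 1 + \max \{ |s| \colon s \in t \} \} \\[2mm]
P' & = & \{ p'_s \colon s \in D' \}.
\end{array}
\]

\begin{corollary}[{\cite[Theorem 5.2]{EO}}] \label{cor-original} If all the sets $\varepsilon_n(p)$ are non-empty, then $\alpha'$, $N'$ and $P'$ satisfy (\ref{eq-goal}), both with and without the double negations.
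\end{corollary}
{\bf Proof}. By (\ref{eq-teps}), $B'(s)$ is $\{ s \}$ if $s$ is final, and $\bigcup \{ B'(s * a) \colon a \in \varepsilon_{|s|}(p'_s) \}$ otherwise. This gives $(i)$ and $(ii)$. By bar induction it also shows that no $B'(s)$ is empty. Every member of $B'(s)$ extends $s$, so $B'(s) \subseteq t$ implies $s \in D'$, which is $(iii)$. Since $|s| \in N'$ and $p'_s \in P'$ for all $s \in D'$, the proof of Theorem \ref{thm-main} applies with $B'$ and $D'$ in place of $B$ and $D$.
$\hfill \Box$

\medskip

The proviso is not stated in the arXiv version of \cite{EO}, but it cannot be dropped when empty sets are allowed. Take $\delta = \emptyset$. The empty sequence is never final, so $t = \emptyset$ and hence $\alpha' = P' = \emptyset$. The premise of (\ref{eq-goal}) is then vacuously true, while its conclusion is false.

The defect is a minor one. It does not arise if finite sets are non-empty by convention, as in \cite{OX}. Otherwise one can run $\hBR$ on $\varepsilon_n(p) \cup \{ {\bf 0} \}$, for which the premise of (\ref{eq-goal}) still gives (\ref{eq-hyp}). Theorem \ref{thm-main} needs no such adjustment.

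%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Conclusion}
%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%

Bar recursion enters the proof only to produce a function $B$ with properties $(i)$--$(iii)$, and the rest is an induction bounded by the height of a finite tree. Nothing is assumed about $A_H$, not even monotonicity in its witness. The intuitionistic verification, which \cite{EO} expected to be possible but more involved, costs one extra line. Finally, sets of functions are only ever applied to arguments or formed as singletons. The same proof therefore works for the presentation of Oliva and Xu \cite{OX}, in which $f[x]$ is replaced by ordinary application.

\end{document}
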